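\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\REV}{\textsc{Rev}}
\newcommand{\OPT}{\textsc{Opt}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Price of Anarchy\\ for First-Price Auction Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{HHT14} proved that, for independent regular agents, every
Bayes-Nash equilibrium of the first-price auction with monopoly reserves
is a $2e/(e-1)\approx 3.16$ approximation to the optimal revenue. This
paper gives a simpler proof, with the better factor $3$. The proof adds
up three inequalities, each a few lines long, and uses no outside result
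except those of \citet{M81}. Its main idea is to apply Myerson's identity
to $1-(1-x)^2$, where $x$ is an agent's equilibrium probability of
winning. Changing the exponent improves the factor to
$(3+\sqrt5)/2\approx 2.62$. The factor $3$ also holds for matroid
auctions.
\end{abstract}

\section{Introduction}

Worst-case equilibrium analysis bounds the performance of an auction
without computing how its bidders behave. The method is especially
valuable for the first-price auction with asymmetric agents, whose
equilibria are hard to find even for two uniform distributions
\citep{KZ12}.

\citet{HHT14} brought this method to the objective of revenue. Their
central theorem concerns the first-price auction in which each agent's
reserve is her monopoly price. If values are independent and regular,
then the optimal revenue is at most $2e/(e-1)$ times the revenue of any
equilibrium.

Their proof assigns each agent an expected threshold bid. It relates this
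threshold to her utility by evaluating a logarithmic integral and
minimizing the result (\emph{value covering}). It then truncates the
threshold at the reserve, repairs value covering for the truncated
threshold, passes to virtual values, and bounds the truncated thresholds
by revenue (\emph{revenue covering}). This paper shows that the theorem
can be proved without that apparatus.

\subsection{Approach}

Run the auction twice, independently, and let $M$ be the expectation of
the higher of the two sale prices. This one number replaces all the
thresholds. Consider an agent with value $v$ above her reserve, virtual
value $\phi$, winning probability $x$, and expected payment $p$, and let
$y=1-(1-x)^2$. Writing $\REV$ for the equilibrium revenue, we show
\[
\phi\le M+\phi y,\qquad
\E[\phi y]\le\E[(2-x)p],\qquad
M\le\REV+\sum\nolimits_i\E[x_ip_i].
\]
The first inequality is best response. The second is Myerson's identity
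for the allocation rule $y$. The third holds because the higher price
belongs to one of the two runs. When the inequalities are added, the
terms $\E[x_ip_i]$ cancel and $3\,\REV$ remains. There is no parameter to
optimize, and reserves cost one sentence in the best-response argument.

\subsection{Results}

\emph{Single-item auctions.} The first-price auction with monopoly
reserves is a $3$-approximation to the optimal revenue in every
Bayes-Nash equilibrium (Theorem~\ref{thm:main}). As $3<2e/(e-1)$, this
implies the theorem of \citet{HHT14}. Ties may be broken arbitrarily, and
overbidding is allowed. The whole proof is in Section~\ref{sec:main}.

\emph{Extensions.} With a little more work, the same three steps give the
factor $(3+\sqrt5)/2$ for a single item (Theorem~\ref{thm:golden}) and
the factor $3$ for matroids (Theorem~\ref{thm:matroid}). The main proof
does not depend on either extension.

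\subsection{Related Work}

The closest work is \citet{HHT14} and its expanded version
\citep{HHT23}, which keeps the covering argument and the constant. We
know of no simpler proof or better constant in the literature. Two of our
ingredients come from these papers: the bound that best response places
on the distribution of competing bids, which also underlies the welfare
analysis of \citet{ST13}, and the use of $\phi\le v$ to pass from values
to virtual values. As far as we know, the transformed allocation rule and
the cancellation it produces are new to this problem.

Three other ideas have precedents. \citet{FFGL13} analyze welfare by
letting an agent bid an independent sample of the prices she faces, and
Lemma~\ref{lem:br} can be read as a deviation of that kind. Bounding a
maximum by a constant plus a sum of excesses is the usual first step
toward a prophet inequality \citep{SC84}; \citet{CHMS10} apply it to
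virtual values. \citet{HR09} count revenue both as payments and as
virtual surplus to show that the second-price auction with monopoly
reserves is a $2$-approximation.

For welfare, the $e/(e-1)$ bound of \citet{ST13} was improved for
independent values by \citet{HTW18}, and \citet{JL23} found the tight
constant. We do not use these results.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Agents.}
There are $n$ risk-neutral agents with independent private values. The
value $v_i$ has distribution $F_i$, with a positive density $f_i$ on an
interval of nonnegative numbers. Its \emph{virtual value} is
\[
\phi_i(v)=v-\frac{1-F_i(v)}{f_i(v)}\le v .
\]
The distributions are \emph{regular}, meaning that each $\phi_i$ is
nondecreasing. The \emph{monopoly reserve} $r_i$ is a point of the
support with $\phi_i\le0$ below it and $\phi_i\ge0$ above it. Write
$\phi_i^+=\max(\phi_i,0)$.

\paragraph{The Auction.}
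A bid by agent $i$ is \emph{eligible} if it is at least $r_i$. The
highest eligible bid wins, with ties broken arbitrarily, and the winner
pays her bid. Fix a Bayes-Nash equilibrium (BNE), that is, a map from
values to bids for each agent under which every value maximizes its
expected utility. Let $x_i(v)$ and $p_i(v)$ be the winning probability
and expected payment of agent $i$ with value $v$. For $v<r_i$ both are
zero, since a win would cost more than $v$. Inside expectations,
functions indexed by $i$ are evaluated at $v_i$.

Let $B$ be the sale price, with $B=0$ if there is no sale. The revenue is
$\REV=\E[B]=\sum_i\E[p_i]$. Whenever $B<b$, all the eligible bids of
agent $i$'s opponents are below $b$, and those bids are independent of
$v_i$. Hence
\begin{equation}
\label{eq:win}
\text{an eligible bid $b$ wins with probability at least $\Pr[B<b]$.}
\end{equation}

\paragraph{Optimal Revenue.}
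Let $\OPT$ be the revenue of the optimal auction. We use the following
standard facts.\footnote{As usual, the last two presuppose
$t(1-F_i(t))\to0$ as $t\to\infty$, which holds whenever the mean is
finite. Appendix~\ref{sec:app} removes this condition and also allows
mixed strategies.}

\begin{theorem}[\citealp{M81}]
\label{thm:myerson}
For each agent $i$:
\begin{enumerate}
\item (payment identity) The function $x_i$ is nondecreasing, and
$p_i(v)=vx_i(v)-\int_0^vx_i(t)\,dt$.
\item (virtual surplus) Every nondecreasing $[0,1]$-valued function $y$
that vanishes below $r_i$ satisfies
$\E[\phi_i(v_i)y(v_i)]=\E\bigl[v_iy(v_i)-\int_0^{v_i}y(t)\,dt\bigr]$.
\end{enumerate}
Moreover, $\OPT=\E[\max_i\phi_i^+]$.
\end{theorem}

\section{Single-Item First-Price Auction}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For independent regular agents, every BNE of the first-price auction with
monopoly reserves satisfies $\OPT\le3\,\REV$.
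\end{theorem}

Let $B'$ be a copy of $B$ that is independent of the auction, and define
\[
M=\E[\max(B,B')],\qquad y_i=1-(1-x_i)^2=(2-x_i)\,x_i .
\]
We prove one lemma for each of the three steps and then add them. The
first says that an agent with a high value loses often only if prices are
high.

\begin{lemma}[Best Response]
\label{lem:br}
If $v>r_i$, then $v\,(1-x_i(v))^2\le M$.
\end{lemma}

\begin{proof}
Write $x=x_i(v)$. We claim that
\begin{equation}
\label{eq:br}
(v-t)\Pr[B<t]\le vx\qquad\text{for }0\le t<v .
\end{equation}
If $t\ge r_i$, then by \eqref{eq:win} bidding $t$ earns at least the left
side, while the equilibrium utility is at most $vx$. If $t<r_i$ and
$\Pr[B<t]>0$, then bidding $r_i$ earns positive utility, so the
equilibrium bid is eligible and exceeds $t$, and \eqref{eq:win} gives
$x\ge\Pr[B<t]$. This proves the claim. Therefore
\[
M=\int_0^\infty\bigl(1-\Pr[B<t]^2\bigr)\,dt
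\ \ge\ \int_0^{v-vx}\Bigl(1-\frac{v^2x^2}{(v-t)^2}\Bigr)dt
=v(1-x)^2 .\qedhere
\]
\end{proof}

The second lemma bounds the virtual surplus of $y_i$ by equilibrium
payments.

\begin{lemma}[Virtual Surplus]
\label{lem:vs}
For every agent, $\E[\phi_iy_i]\le\E[(2-x_i)\,p_i]$.
\end{lemma}

\begin{proof}
Since $x_i$ is nondecreasing, so is $y_i$, and
$y_i(t)\ge(2-x_i(v))\,x_i(t)$ for $t\le v$. Thus
\[
vy_i(v)-\int_0^vy_i(t)\,dt
\ \le\ (2-x_i(v))\Bigl(vx_i(v)-\int_0^vx_i(t)\,dt\Bigr)
=(2-x_i(v))\,p_i(v).
\]
By Theorem~\ref{thm:myerson}, the left side has expectation
$\E[\phi_iy_i]$.
\end{proof}

The third lemma bounds $M$ by equilibrium payments.

\begin{lemma}[Two Prices]
\label{lem:two}
$M\le\REV+\sum_i\E[x_ip_i]$.
\end{lemma}

\begin{proof}
When agent $i$ wins, her bid is $B$, so $x_i(v_i)\ge\Pr[B'<B\mid B]$ by
\eqref{eq:win}. Hence
\[
\sum\nolimits_i\E[x_ip_i]
=\sum\nolimits_i\E\bigl[x_i(v_i)\,B\,\ind\{i\text{ wins}\}\bigr]
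\ge\E\bigl[B\,\ind\{B'<B\}\bigr].
\]
Now take expectations in $\max(B,B')\le B'+B\,\ind\{B'<B\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Above the reserve, $0\le\phi_i\le v_i$, so Lemma~\ref{lem:br} gives
$\phi_i(1-y_i)\le M$. Below the reserve, $\phi_i^+=y_i=0$. In both cases
$\phi_i^+\le M+\phi_iy_i$ and $\phi_iy_i\ge0$. It follows that
$\max_i\phi_i^+\le M+\sum_i\phi_iy_i$ almost surely. Taking expectations
and applying Lemmas~\ref{lem:vs} and~\ref{lem:two},
\[
\OPT\ \le\ \REV+\sum\nolimits_i\E[x_ip_i]+\sum\nolimits_i\E[(2-x_i)\,p_i]
\ =\ 3\,\REV.\qedhere
\]
\end{proof}

\section{Extensions}
\label{sec:ext}

The three steps can be varied in two ways. Section~\ref{sec:golden}
changes the exponent in the definition of $M$, and
Section~\ref{sec:matroid} changes the feasibility constraint.

\subsection{A Better Constant}
\label{sec:golden}

\begin{theorem}
\label{thm:golden}
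Under the hypotheses of Theorem~\ref{thm:main},
$\OPT\le\frac{3+\sqrt5}{2}\,\REV$.
\end{theorem}

\begin{proof}
Let $\gamma=(\sqrt5-1)/2$, so that $1+\gamma=1/\gamma$. Let
$G(t)=\Pr[B\le t]$, and define
\[
M_\gamma=\int_0^\infty\bigl(1-G(t)^{1+\gamma}\bigr)dt,\qquad
w(x)=\frac{1+\gamma-x^\gamma}{\gamma},\qquad
y_i=w(x_i)\,x_i .
\]
On $[0,1]$ the function $w$ is decreasing, and $xw(x)$ increases from $0$
to $1$.

\textbf{Best response and virtual surplus.} For $v>r_i$ and $x=x_i(v)$,
inequality \eqref{eq:br} gives
\[
M_\gamma\ge\int_0^{v-vx}\Bigl(1-\Bigl(\frac{vx}{v-t}\Bigr)^{1+\gamma}\Bigr)dt
=v\,(1-y_i(v)).
\]
The proof of Lemma~\ref{lem:vs}, with $w(x)$ in place of $2-x$, gives
$\E[\phi_iy_i]\le\E[w(x_i)p_i]$. As in the proof of
Theorem~\ref{thm:main}, we obtain
\begin{equation}
\label{eq:gold}
\OPT\le M_\gamma+\sum\nolimits_i\E[w(x_i)\,p_i].
\end{equation}

\textbf{Bounding $M_\gamma$.} By the payment identity, an agent's utility
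is $\int_0^vx_i(t)\,dt$. So she has at most one value with positive
winning probability and zero utility. Almost surely, then, the winner $i$
has positive expected utility, and her bid $b$ is below $v_i$. By
\eqref{eq:win}, bidding $b+\epsilon<v_i$ would earn at least
$(v_i-b-\epsilon)G(b)$. Letting $\epsilon\to0$ shows that
$x_i(v_i)\ge G(b)$.

Now realize the price distribution as $B=G^{-1}(U)$, with $U$ uniform on
$(0,1)$. Then $G(B)\ge U$, and $B>t$ exactly when $U>G(t)$. Hence
\[
\sum\nolimits_i\E[x_i^\gamma p_i]\ge\E[B\,G(B)^\gamma]
\ge\int_0^\infty\E\bigl[U^\gamma\,\ind\{U>G(t)\}\bigr]dt
=\frac{M_\gamma}{1+\gamma}=\gamma M_\gamma .
\]
Substituting into \eqref{eq:gold} cancels the terms $\E[x_i^\gamma p_i]$
and leaves
$\OPT\le\frac{1+\gamma}{\gamma}\REV=\frac{3+\sqrt5}{2}\REV$.
\end{proof}

\subsection{Matroid Auctions}
\label{sec:matroid}

Suppose the sets of agents that can be served together are the
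independent sets of a matroid. Delete any agent who can never be served.
The winner-pays-bid auction scans the eligible bids from highest to
lowest, accepts each one that preserves independence, and charges the
accepted bids. Here the optimal revenue is
$\OPT=\E[\max_S\sum_{i\in S}\phi_i^+]$, with $S$ ranging over independent
sets, and the rest of Theorem~\ref{thm:myerson} is unchanged.

\begin{theorem}
\label{thm:matroid}
For independent regular agents, every BNE of the winner-pays-bid matroid
auction with monopoly reserves satisfies $\OPT\le3\,\REV$.
\end{theorem}

\begin{proof}
For $t\ge0$, let $A_t$ be the set of agents whose bids are eligible and
exceed $t$. Let $W_t$ be the set of winners in $A_t$; it is a basis of
$A_t$. Let $\tau_i$ be the least $t\ge0$ with
$i\notin\spn(A_t\setminus\{i\})$. Write $b_i$ for agent $i$'s bid, and
use primes for an independent run of the auction.

An eligible bid above $\tau_i$ wins, so \eqref{eq:win} holds for agent
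$i$ with $\tau_i$ in place of $B$. Lemma~\ref{lem:br} therefore holds
with $M_i=\E[\max(\tau_i,\tau_i')]$ in place of $M$. With
$y_i=(2-x_i)x_i$ we get $\phi_i^+\le M_i+\phi_iy_i$, and
Lemma~\ref{lem:vs} gives
\[
\OPT\le\max_S\sum\nolimits_{i\in S}M_i+\sum\nolimits_i\E[(2-x_i)\,p_i].
\]

It remains to replace Lemma~\ref{lem:two}. Fix an independent set $S$ and
a level $t$. Every $i$ with $\max(\tau_i,\tau_i')>t$ is spanned by
$A_t\cup A_t'$. Every $i\in W_t$ outside $\spn(A_t')$ has
$\tau_i'\le t<b_i$. Hence
\[
\bigl|\{i\in S:\max(\tau_i,\tau_i')>t\}\bigr|
\le\rank(A_t\cup A_t')
\le|W_t'|+\bigl|\{i\in W_t:\tau_i'<b_i\}\bigr|.
\]
Integrate over $t$ and take expectations. Since
$\Pr[\tau_i'<b_i\mid v_i]\le x_i(v_i)$ when $b_i$ is eligible, the result
is $\sum_{i\in S}M_i\le\REV+\sum_i\E[x_ip_i]$. The theorem follows.
\end{proof}

\section{Conclusion}

The revenue guarantee for the first-price auction follows from one
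best-response inequality, one application of Myerson's identity, and a
comparison of two independent sale prices. The argument does not replace
the covering framework of \citet{HHT14} in its other uses, which include
general revenue-covered mechanisms and simultaneous auctions.

The tight constant remains open. Adapting an example of \citet{HR09},
\citet{HHT14} show that the ratio can approach $2$. The worst case for a
single item therefore lies between $2$ and $(3+\sqrt5)/2$.

\appendix
\section{Mixed Strategies and Heavy Tails}
\label{sec:app}

This appendix relaxes two conventions that Section~\ref{sec:prelim}
shares with \citet{HHT14}.

\paragraph{Mixed strategies.}
An agent's best-response utility is convex in her value $v$, and the
winning probability of any best response is a subgradient at $v$. Outside
a countable set of values, all her best responses therefore win with the
same probability $x_i(v)$. Countable sets have probability zero, so the
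proofs apply as written to the realized bids.

\paragraph{Heavy tails.}
The function $R_i(t)=t(1-F_i(t))$ has derivative $-\phi_if_i$. It is
therefore nonincreasing above $r_i$ and has a finite limit $c_i\ge0$.
Suppose $c_i>0$. If $y$ is the indicator of $(t,\infty)$ with $t\ge r_i$,
the two sides of part~2 of Theorem~\ref{thm:myerson} are $R_i(t)-c_i$ and
$R_i(t)$. Taking mixtures of indicators shows that part~2 holds for
general $y$ once $c_i\,y(\infty)$ is added to its left side. The same
calculation shows that $\OPT$ exceeds the optimal expected virtual
surplus by at most $\sum_ic_i$.

We may assume that $\REV$ is finite, so $M$ (or $M_i$, for matroids) is
finite too. Lemma~\ref{lem:br} then gives $x_i(v)\to1$ as $v\to\infty$,
and so $y_i(\infty)=1$. Thus Lemma~\ref{lem:vs} and its analogue in
Section~\ref{sec:golden} hold with $c_i$ added on the left. This pays for
the extra term in $\OPT$, and all three approximation bounds are
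unchanged.

\end{document}
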